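\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cont}{cont}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Kb}{\overline{K}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}


\begin{document}

\title[The minimal index of a normal basis and the discriminant]{The minimal index of a normal basis and the discriminant of an extension of $p$-adic fields}
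\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Galois extension $L/K$ of $p$-adic fields with group $G$, let $m(L/K)$ be the least index of a free $\OO_K[G]$-submodule of $\OO_L$. We show that $m(L/K)$ is at most the square root of the norm of the discriminant, up to an explicit factor bounded in terms of $[L:K]$ alone. Such a factor is necessary, and for abelian extensions we find the optimal constants. We also compute $m(L/K)$ exactly for every extension whose discriminant properly divides $p$, and for a large class of extensions with elementary abelian wild inertia.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $L/K$ is a finite Galois extension of $p$-adic fields and $G$ is its Galois group. A $p$-adic field $E$ has ring of integers $\OO_E$, maximal ideal $\pp_E=(\pi_E)$, normalised valuation $v_E$, absolute ramification index $e_E$ and absolute inertia degree $f_E$. We write $G_i$ for the ramification groups of $L/K$ in the lower numbering, and we set
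\[
q=|\OO_K/\pp_K|,\qquad e=|G_0|,\qquad n=|G_1|,\qquad r=e/n,\qquad s=\sum_{i\geq1}(|G_i|-1).
\]
Thus $n$ and $r$ are the wild and the tame part of the ramification index $e$, and the different of $L/K$ has exponent $d=s+e-1$.

By a theorem of Noether (see \cite[Chapter I, \S3]{Fro}), $L/K$ has a normal integral basis precisely when $n=1$. In the wild case the defect is measured by
\[
m(L/K):=\min_{\alpha\in\OO_L}[\OO_L:\OO_K[G]\alpha].
\]
It follows from the work of Johnston \cite{Joh} that $m(L/K)=p^{f_L}$ when $G_1\neq1$ and $G_2=1$. The systematic study of $m(L/K)$ was begun by Del Corso, Ferri and Lombardo \cite{DFL}. They computed it when $L/\Q_p$ is abelian and $p$ is odd, and when $[L:K]=p$, and they gave the following general estimate.

\begin{theorem}[{\cite[Theorem 1.4]{DFL}}]\label{thm:DFL}
For every $L/K$ one has
\[
v_p(m(L/K))\leq f_L(e-1)+\tfrac12[L:\Q_p]\,v_p([L:K]).
\]
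\end{theorem}

Johnston and Torzewski \cite{JT} later bounded the index of a free sublattice for general lattices over orders, in terms of a maximal order. Estimates obtained from a maximal order of $K[G]$ do not see the higher ramification groups, and for fixed $G$ they grow linearly with $e_K$. In this paper we show that $m(L/K)$ is controlled by the discriminant instead. Our main result, proved in Subsection \ref{sub:general}, does not involve $e_K$ at all.

\begin{theorem}\label{thm:general}
For every Galois extension $L/K$ of $p$-adic fields,
\[
v_p(m(L/K))\leq f_L\left(\frac{s+n-1}{2}+r\sum_{i\geq1}\left\lfloor\frac{n}{q^i}\right\rfloor\right).
\]
If $n\leq q$, then $v_p(m(L/K))\leq \frac12 f_L(s+n-1)$.
\end{theorem}

The second summand in the bracket is at most $r(n-1)/(q-1)$. When the inertia group is abelian, we show in Section \ref{sec:abelian} that only the larger of the two contributions $(n-1)/2$ and $r(n-1)/(q-1)$ is needed.

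\begin{theorem}\label{thm:abelian}
If $G_0$ is abelian, then
\[
v_p(m(L/K))\leq f_L\left(\frac s2+(n-1)\max\left\{\frac12,\frac{r}{q-1}\right\}\right).
\]
In particular $v_p(m(L/K))\leq f_L(\frac s2+n-1)$ for every abelian extension.
\end{theorem}

Taken together, these two theorems imply Theorem \ref{thm:DFL} in all cases (Corollary \ref{cor:comparison}). The next result, proved in Section \ref{sec:kummer}, shows that for abelian extensions neither the coefficient of $s$ nor that of $n-1$ in Theorem \ref{thm:abelian} can be lowered, for any possible values of $q$ and $r$. Recall that $r\mid q-1$ when $G$ is abelian.

\begin{theorem}\label{thm:optimal}
Let $q$ be a power of $p$ and let $r$ divide $q-1$. Among the totally ramified abelian extensions with these values of $q$ and $r$ there are:
\begin{enumerate}
\item for each power $n>1$ of $p$, extensions with $|G_1|=n$, with $s$ arbitrarily large, and with $v_p(m(L/K))\geq\frac12f_L(s+n-1)$;
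\item for each $\varepsilon>0$, wildly ramified extensions with $v_p(m(L/K))>f_L\bigl(\frac s2+(\frac r{q-1}-\varepsilon)n\bigr)$.
\end{enumerate}
\end{theorem}

Taking $r=q-1$, we see that the second summand in Theorem \ref{thm:general} cannot be dropped for any $q$, and cannot be multiplied by a constant smaller than $\frac12$. We do not know whether the bound of Theorem \ref{thm:abelian} persists when $G_0$ is non-abelian and $n>q$.

In terms of the absolute norm $\Delta=p^{f_Ld}$ of $\disc(L/K)$, these results read as follows.

\begin{corollary}\label{cor:disc}
The integer $m(L/K)^2$ always divides $([L:K]!)^2\,\Delta$. It divides $\Delta$ if $n\leq q$, if $q\geq3$ and $G_0$ is abelian, or if $q\geq5$ and $r>1$. For $q=2$ there are abelian extensions for which it does not divide $\Delta$.
\end{corollary}

The same methods give exact formulas. The first one, proved in Subsection \ref{sub:small}, puts no restriction on the Galois group.

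\begin{theorem}\label{thm:small}
If $v_K(\disc(L/K))<e_K$, then
\[
v_p(m(L/K))=f_L\left(n\left\lceil\frac sn\right\rceil-\frac{s+n-1}2\right).
\]
\end{theorem}

The second one is proved in Section \ref{sec:elementary}. For a positive integer $t$ and a real number $x$, put
\[
R(t,x)=\begin{cases}
\displaystyle\min_{0\leq i\leq p-2}\left(ie_K+(p-1)\left\lfloor x-\frac{it}p\right\rfloor\right)&\text{if }p\nmid t,\\[3mm]
\displaystyle\lfloor px\rfloor-\lfloor x\rfloor-\frac{p-1}2&\text{if }p\mid t.
\end{cases}
\]

\begin{theorem}\label{thm:elementary}
Suppose that $G_0$ is abelian and that $G_1$ has exponent $p$. Let $M$ run over the subextensions of degree $p$ of $L/L^{G_0}$, and let $t_M$ be the ramification jump of $M/L^{G_0}$. Assume either that $n\leq q$, or that $t_M<p\lfloor\frac{e_K}{p-1}\rfloor$ for all $M$. Then, with $x_j=(d-jn)/e$,
\[
v_p(m(L/K))=f_L\left(\sum_{j=0}^{r-1}\Bigl(\lfloor x_j\rfloor+\sum_MR(t_M,x_j)\Bigr)-\frac{s+n-1}2\right).
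\]
\end{theorem}

\begin{remark}
The condition $n\leq q$ is automatic when $[L:K]=p$, and in this case we recover \cite[Theorem 1.6]{DFL}. The last assumption of Theorem \ref{thm:elementary} cannot be omitted. Moreover, already for cyclic extensions of degree $p^2$, the field $K$ and the ramification jumps no longer determine $m(L/K)$. See Subsection \ref{sub:remarks}.
\end{remark}

Our approach is to regard the index as the value of a group determinant, to bound the content of this polynomial, and then to estimate what is lost by evaluating it over $\OO_K$. The use of resolvents is classical \cite{Fro}; their minimal valuations have been determined for certain cyclic extensions by Burungale, Kobayashi and Ota \cite{BKO}. The filtered algebra of Section \ref{sec:abelian} is due to Bondarko (see \cite{Bon} and \cite[\S2.2]{BLP}). The idea of prescribing the leading term of $\alpha$ comes from the valuation criterion for normal basis generators of Byott and Elder \cite{BE} and of de Smit, Florence and Thomas \cite{dSFT}.

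\section{Preliminaries}
We fix an algebraic closure $\Kb\supseteq L$ and denote by $v$ the extension of $v_K$ to $\Kb$. We put $K_0=L^{G_0}$, $F=L^{G_1}$, $f=[K_0:K]$ and $\Tr=\Tr_{L/K_0}$, and we choose a uniformiser $\varpi$ of $F$ with $\varpi^r\in K_0$. Finally, we set
\[
\mu=\frac{v_p(m(L/K))}{f_L},\qquad \lambda=\frac de,\qquad \delta=s+n-1=d-n(r-1),
\]
so that $\delta$ is the exponent of the different of $L/F$. We shall often use Hermite's identity $\sum_{i=0}^{k-1}\lfloor x+i/k\rfloor=\lfloor kx\rfloor$.

\subsection{Preliminaries on discriminants}
For $\alpha\in L$ let
\[
\Theta_G(\alpha)=\det(gh\alpha)_{g,h\in G},\qquad \Theta(\alpha)=\det(gh\alpha)_{g,h\in G_0}.
\]
Their squares are the discriminants of the conjugates of $\alpha$ over $K$ and over $K_0$. Hence, for $\alpha\in\OO_L$,
\begin{align}
v_p[\OO_L:\OO_K[G]\alpha]&=f_K\bigl(v(\Theta_G(\alpha))-fd/2\bigr),\label{eq:indexG}\\
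v_p[\OO_L:\OO_{K_0}[G_0]\alpha]&=f_L\bigl(v(\Theta(\alpha))-d/2\bigr).\label{eq:indexG0}
\end{align}
The dual of $\pp_L^a$ with respect to $\Tr$ is $\pp_L^{-d-a}$. In particular
\begin{equation}\label{eq:trace}
\Tr(y\OO_L)=\pi_K^{\lfloor\lambda+v(y)\rfloor}\OO_{K_0}\qquad(y\in L^\times).
\end{equation}

\begin{lemma}\label{lem:dual}
Let $b_0,\dots,b_{e-1}\in L$ satisfy $v_L(b_j)=j$, and let $(b_j^*)$ be the dual basis with respect to $\Tr$. Then $v_L(b_j^*)=-s-j$. For $g,h\in G_0$, the sum $\sum_jg(b_j^*)h(b_j)$ is $1$ if $g=h$ and $0$ otherwise.
\end{lemma}
\begin{proof}
The elements $\pi_K^{\lceil(a-j)/e\rceil}b_j$ form an $\OO_{K_0}$-basis of $\pp_L^a$. So $b_j^*\in\pp_L^{-d-a}$ if and only if $a\geq j-e+1$, which is the first claim. The second one holds because the matrices $(g(b_j^*))_{g,j}$ and $(h(b_j))_{j,h}$ are mutually inverse.
\end{proof}

\subsection{Preliminaries on ramification}\label{sub:ram}
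We recall from \cite[Chapters III and IV]{Ser} that $s\leq v_L(n)$, and that the positive lower jumps of $L/K$ are all congruent modulo $p$. Let $M/E$ be a ramified cyclic extension of degree $p$, with generator $\sigma$ and jump $t$. Then $t\leq pe_E/(p-1)$. Equality holds if and only if $p\mid t$, and in that case $E$ contains the $p$-th roots of unity and $M$ is generated by a $p$-th root of a uniformiser of $E$. Moreover $v_M(\sigma x-x)=v_M(x)+t$ whenever $p\nmid v_M(x)$. See \cite[Chapter III, \S\S1--2]{FV}.

\subsection{Preliminaries on values of polynomials}
For a non-zero polynomial $P$ over $\Kb$, let $\cont(P)$ be the least valuation of its coefficients. Put $\kappa(k)=\sum_{i\geq1}\lfloor k/q^i\rfloor$. This function is superadditive, and $\kappa(k)\leq(k-1)/(q-1)$ for $k\geq1$.

\begin{lemma}\label{lem:values}
Let $P\neq0$ be a polynomial over $\Kb$ whose variables are divided into $r$ blocks, and which is homogeneous of degree $n$ in each block. There is a point $x$ with coordinates in $\OO_K$ such that $v(P(x))\leq\cont(P)+r\kappa(n)$. If $n\leq q$, there is one such that $v(P(x))=\cont(P)$.
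\end{lemma}
\begin{proof}
By a classical construction of P\'olya \cite[\S II.2]{CC}, there are $a_0,a_1,\ldots\in\OO_K$ such that the polynomial $B_k(T)=\prod_{i<k}\frac{T-a_i}{a_k-a_i}$ maps $\OO_K$ to itself and has $\cont(B_k)=-\kappa(k)$. Write
\[
P=\sum_{\mathbf k}c_{\mathbf k}\prod_jB_{k_j}(x_j),
\]
where in each term the $k_j$ belonging to any one block have sum at most $n$. The matrix $(B_k(a_i))_{i,k}$ is integral and unitriangular, so every $c_{\mathbf k}$ is an $\OO_K$-linear combination of values of $P$ at integral points. As $\sum_j\kappa(k_j)\leq r\kappa(n)$, we get $\cont(P)\geq\min_xv(P(x))-r\kappa(n)$.

For the last statement, scale $P$ so that $\cont(P)=0$ and reduce it modulo the maximal ideal. A non-zero form of degree at most $q$, with coefficients in a domain containing $\F_q$, takes a non-zero value at some $\F_q$-point. Indeed, either it contains a monomial $x_j^q$ and we evaluate at the $j$-th basis vector, or it has degree less than $q$ in each variable. We apply this to one block after another.
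\end{proof}

\section{General results}
\subsection{Reduction to the totally ramified case}
Fix a complement $C$ of $G_1$ in $G_0$. Let $\theta\colon G_0\to\OO_{K_0}^\times$ be the character of order $r$ with $\theta(g)\equiv g(\pi_L)/\pi_L\pmod{\pp_L}$. The next proposition allows us to work with $\Theta$ in place of $\Theta_G$, provided that the coordinates of $\alpha$ are taken in $\OO_K$.

\begin{proposition}\label{prop:descent}
There are $b_0,\dots,b_{e-1}\in\OO_L$ such that $v_L(b_j)=j$, such that $gb_j=\theta(g)^jb_j$ for all $g\in C$, and such that
\[
\mu\leq v(\Theta(\alpha))-\frac d2\qquad\text{for all }\alpha\in\sum_j\OO_Kb_j.
\]
\end{proposition}
\begin{proof}
All complements of $G_1$ in $G_0$ are conjugate, so there is a lift $\phi\in G$ of the Frobenius of $K_0/K$ that normalises $C$. The element $\gamma=\phi^f\in G_0$ centralises $C$, because $[\gamma,C]\subseteq C\cap G_1=1$.

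The ring $S=\OO_K[\langle\gamma\rangle]$ is a product of complete local rings with finite residue fields, and $S'=\OO_{K_0}[\langle\gamma\rangle]$ is finite \'etale over $S$. The norm from $S'^\times$ to $S^\times$ is therefore surjective: it is so modulo the radical, and one lifts using the surjectivity of the trace. Choose $u\in S'^\times$ of norm $\gamma^{-1}$, and let $\Phi$ be the Frobenius-semilinear map $x\mapsto u\phi(x)$ on $\OO_L$. As $\phi$ commutes with $\gamma$, we have $\Phi^f=\gamma^{-1}\phi^f=1$.

Consider the $\OO_{K_0}$-lattice
\[
\Lambda_j=\{x\in\pp_L^j: gx=\theta(g)^jx\text{ for all }g\in C\}.
\]
It contains an element of valuation $j$, namely the $\theta^j$-component of $\pi_L^j$. It is stable under $\phi$, since $\theta(\phi g\phi^{-1})=\phi(\theta(g))$, and it is stable under $\gamma$. Hence $\Phi$ acts on $\Lambda_j$, and by unramified Galois descent $\Lambda_j$ is spanned by its $\Phi$-fixed elements. We take for $b_j$ a fixed element of valuation $j$.

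Let $\alpha\in\sum_j\OO_Kb_j$ with $\Theta(\alpha)\neq0$, and put $\Lambda=\OO_{K_0}[G_0]\alpha$. Since $\phi\alpha=u^{-1}\alpha$, this lattice is stable under $G$. If $z\in\OO_{K_0}$ has trace $1$ over $K$, then $x\mapsto\sum_{i=0}^{f-1}\phi^i\otimes z\phi^{-i}(x)$ is a $G$-equivariant section of $\OO_K[G]\otimes_{\OO_K[G_0]}\Lambda\to\Lambda$. As $\Lambda$ is free over $\OO_K[G_0]$, it is projective over $\OO_K[G]$. By Swan's theorem \cite[Theorem 32.1]{CR}, projective $\OO_K[G]$-lattices that span isomorphic $K[G]$-modules are isomorphic. So $\Lambda$ is free of rank one over $\OO_K[G]$, and we conclude by \eqref{eq:indexG0}.
\end{proof}

From now on we fix such elements $b_j$, and we put
\[
P(x_0,\dots,x_{e-1})=\det\Bigl(\sum_jx_j\,gh(b_j)\Bigr)_{g,h\in G_0},
\]
so that $P(x)=\Theta(\sum_jx_jb_j)$ for $x\in K_0^e$. We divide the variables into $r$ blocks according to the class of $j$ modulo $r$. The polynomial $P$ is homogeneous of degree $n$ in each block. To see this, let $\epsilon_i\in K_0[C]$ be the idempotent of $\theta^i$ and let $\xi=\sum_{i=0}^{r-1}z_i\epsilon_i$ with $z_i\in K_0$. Then $\xi$ multiplies the $i$-th block of coordinates by $z_i$. On the other hand $\Theta(\xi\alpha)=\Theta(\alpha)\prod_iz_i^n$, because $\prod_iz_i^n$ is the determinant of right multiplication by $\xi$ on $K_0[G_0]$. Lemma \ref{lem:values} and Proposition \ref{prop:descent} now give
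\begin{equation}\label{eq:mucontent}
\mu\leq\cont(P)-\frac d2+r\kappa(n),\qquad\text{and}\qquad\mu\leq\cont(P)-\frac d2\quad\text{if }n\leq q.
\end{equation}

\subsection{Proof of Theorem \ref{thm:general}}\label{sub:general}
By \eqref{eq:mucontent} it suffices to prove the following.

\begin{proposition}
We have $\cont(P)\leq(d+\delta)/2$.
\end{proposition}
\begin{proof}
We evaluate $P$ at a point with coordinates in $L$. By Lemma \ref{lem:dual}, substituting $x_j=b_j^*$ produces a permutation matrix, so $P(b_0^*,\dots,b_{e-1}^*)=\pm1$. Hence $P$ contains a monomial $c\prod_jx_j^{k_j}$, with $\sum_jk_j=e$, such that
\begin{equation}\label{eq:monomial}
v(c)\leq-\sum_jk_jv(b_j^*)=s+\frac1e\sum_jjk_j.
\end{equation}

For $a\in\Z$, express $\Theta$ as a polynomial in the coordinates with respect to an $\OO_{K_0}$-basis of $\pp_L^a$. The content $\omega(a)$ of this polynomial does not depend on the basis, and $\omega(0)=\cont(P)$. The group $G_0$ acts on $\varpi$ through a character, so $\Theta(\varpi\alpha)$ is $\varpi^e\Theta(\alpha)$ times a fixed root of unity. As $v_L(\varpi)=n=v(\varpi^e)$, this gives $\omega(a+n)=\omega(a)+n$. Using the basis $\pi_K^{-\lfloor(j+in)/e\rfloor}b_j$ of $\pp_L^{-in}$, we find
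\[
\cont(P)-in=\omega(-in)\leq v(c)-\sum_jk_j\left\lfloor\frac je+\frac ir\right\rfloor.
\]
We average over $i=0,\dots,r-1$. By Hermite's identity and \eqref{eq:monomial},
\[
\cont(P)-\frac{n(r-1)}2\leq s+\frac1e\sum_jk_j\left(j-n\left\lfloor\frac jn\right\rfloor\right)\leq s+n-1=\delta.
\]
Since $n(r-1)=d-\delta$, the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:small}}\label{sub:small}
Let $\Gamma=G/G_1=\Gal(F/K)$ and $\alpha\in\OO_L$. Up to sign, $\Theta_G(\alpha)$ is the determinant of $\sum_gg(\alpha)g$ in the regular representation. The module $\F_p[G_1]$ has $n$ composition factors, all trivial. Inducing to $G$, we see that $\F_p[G]$ has a filtration with $n$ quotients isomorphic to $\F_p[\Gamma]$. Therefore
\begin{equation}\label{eq:congruence}
\Theta_G(\alpha)\equiv\pm\Theta_\Gamma(\Tr_{L/F}\alpha)^n\pmod{p\OO_L}.
\end{equation}
Now $\Tr_{L/F}(\OO_L)=\pp_F^a$ with $a=\lfloor\delta/n\rfloor=\lceil s/n\rceil$. As $F/K$ is tame, every ideal of $\OO_F$ is free over $\OO_K[\Gamma]$ (see \cite{Ull}). By \eqref{eq:indexG} applied to $F/K$, the least valuation of $\Theta_\Gamma$ on $\pp_F^a$ is $f(a+\frac{r-1}2)$. So the least valuation of the right-hand side of \eqref{eq:congruence} is $fn(a+\frac{r-1}2)$. This is at most $fd=v_K(\disc(L/K))<e_K$, hence it is also the least valuation of the left-hand side. By \eqref{eq:indexG},
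\[
\mu=na+\frac{n(r-1)}2-\frac d2=na-\frac\delta2,
\]
which proves Theorem \ref{thm:small}.

\section{The case when the inertia group is abelian}\label{sec:abelian}
In Subsections \ref{sub:resolvents}--\ref{sub:abelianproof} we assume that $G_0$ is abelian. Sums over $\chi$ run over its $e$ characters with values in $\Kb^\times$.

\subsection{Resolvents}\label{sub:resolvents}
Put
\[
(\alpha|\chi)=\sum_{g\in G_0}\chi(g)g(\alpha),\qquad\rho(\chi)=\min_{\alpha\in\OO_L}v(\alpha|\chi).
\]
The factorisation of the group determinant reads $\Theta(\alpha)=\pm\prod_\chi(\alpha|\chi)$.

\begin{proposition}\label{prop:resolvents}
We have $\mu\geq\sum_\chi\rho(\chi)-d/2$, with equality if $n\leq q$.
\end{proposition}
\begin{proof}
Let $\phi\in G$ lift the Frobenius and let $\alpha\in\OO_L$. Index the rows of the matrix defining $\Theta_G(\alpha)$ by the elements $\phi^ag$, and its columns by the elements $h^{-1}\phi^b$, where $g,h\in G_0$ and $0\leq a,b<f$. The blocks $(\phi^agh^{-1}\phi^b\alpha)_{g,h}$ are simultaneously diagonalised by the characters of $G_0$. The eigenvalues are $(\phi^{a+b}\alpha|\chi_a)$, where $\chi_a(g)=\chi(\phi^{-a}g\phi^a)$. Hence
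\[
\Theta_G(\alpha)=\pm\prod_\chi\det\bigl((\phi^{a+b}\alpha|\chi_a)\bigr)_{a,b}
\]
has valuation at least $\sum_\chi\sum_a\rho(\chi_a)=f\sum_\chi\rho(\chi)$, and the inequality follows from \eqref{eq:indexG}. By Gauss's lemma $\cont(P)=\sum_\chi\rho(\chi)$, so \eqref{eq:mucontent} gives equality when $n\leq q$.
\end{proof}

\subsection{The leading term of a character}
We identify $A=L\otimes_{K_0}\Kb$ with the algebra of functions $G_0\to\Kb$, by letting $z\otimes c$ correspond to $g\mapsto g(z)c$. In this way the characters of $G_0$ form a subgroup of $A^\times$. Following Bondarko, define
\[
w\Bigl(\sum_{i=0}^{e-1}\pi_L^i\otimes c_i\Bigr)=\min_i\Bigl(\frac ie+v(c_i)\Bigr).
\]
Expanding in the basis $\pi_L^i$, one sees that $w(z\otimes c)=v(z)+v(c)$, and hence that $w(yy')\geq w(y)+w(y')$. Clearly $v(y(1))\geq w(y)$ for $y\in A$. Since $\pi_L^e\in K_0^\times(1+\pp_L)$, we have
\[
\{w\geq0\}/\{w>0\}=\overline{\F}_p[X]/(X^e-1),
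\]
where $X$ is the class of $\pi_L\otimes\pi_L^{-1}$. If $zc$ is a unit, then $z\otimes c$ reduces to $\overline{zc}\,X^{v_L(z)}$. Thus $y\mapsto y(1)$ induces evaluation at $X=1$. It also follows that $w(\sum_jz_j\otimes c_j)=\min_j(v(z_j)+v(c_j))$ whenever the $v_L(z_j)$ are distinct modulo $e$.

Let $\chi$ be a character. As $\chi(1)=1$, we have $w(\chi)\leq0$. Let $u_\chi\neq0$ be the reduction of $c\chi$, where $c\in\Kb$ has valuation $-w(\chi)$ and we take $c=1$ if $w(\chi)=0$. Let $U_\chi$ be the polynomial of degree less than $e$ that represents $X^du_\chi$. By Lemma \ref{lem:dual} we have $\chi=\sum_jb_j^*\otimes(b_j|\chi)$, so
\begin{equation}\label{eq:coefficients}
v(b_j|\chi)\geq w(\chi)+\frac{s+j}e\qquad(0\leq j<e),
\end{equation}
with equality if and only if $X^{d-s-j}=X^{e-1-j}$ occurs in $U_\chi$. The least index for which equality holds is therefore $j(\chi):=e-1-\deg U_\chi$. We set
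\begin{equation}\label{eq:eta}
\eta(\chi):=v(b_{j(\chi)}|\chi)=w(\chi)+\frac{d-\deg U_\chi}e.
\end{equation}

The characters with $w(\chi)=0$ are closed under multiplication, so they form a group $H'$. The map $\chi\mapsto u_\chi$ is a homomorphism on $H'$, with kernel
\[
H=\{\chi:w(\chi-1)>0\}.
\]
If $\chi_0\in H$, then $w(\chi\chi_0-\chi)>w(\chi)$ for every $\chi$. Hence $w(\chi)$, $j(\chi)$ and $\eta(\chi)$ depend only on the coset $\chi H$. The next lemma is the point where the group structure of the characters is used.

\begin{lemma}\label{lem:degrees}
We have $\sum_\chi\eta(\chi)\leq d-(e-|H|)/2$.
\end{lemma}
\begin{proof}
By \eqref{eq:eta} it is enough to show that $\sum_\chi\deg U_\chi\geq\frac e2(e-|H|)$.

If $\chi\notin H'$, then $w(\chi)+w(\chi^{-1})<0=w(\chi\chi^{-1})$, so $u_\chi u_{\chi^{-1}}=0$. The non-zero polynomial $U_\chi U_{\chi^{-1}}$ is then divisible by $X^e-1$, and has degree at least $e$. Consequently
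\[
\sum_{\chi\notin H'}\deg U_\chi\geq\frac e2(e-|H'|).
\]

Now put $k=[H':H]$, and let $V_0,\dots,V_{k-1}$ be the distinct polynomials $U_\chi$ with $\chi\in H'$, in order of non-decreasing degree. We claim that
\begin{equation}\label{eq:pairs}
\deg V_i+\deg V_{k-i}\geq e\qquad(1\leq i\leq k-1).
\end{equation}
Suppose that this fails for some $i$. Then the products $V_aV_b$ with $a\leq i$ and $b\leq k-i$ have degree less than $e$, and each of them represents one of the $k$ classes $X^{2d}u_\chi$ with $\chi\in H'$. So there are at most $k$ distinct products. On the other hand, the $V_a$ lie in the multiplicative group of rational functions that take the value $1$ at $X=1$. This abelian group is torsion-free, hence can be totally ordered, and so $|\mathcal S\mathcal T|\geq|\mathcal S|+|\mathcal T|-1$ for all finite non-empty subsets $\mathcal S,\mathcal T$. There are thus at least $(i+1)+(k-i+1)-1=k+1$ distinct products, a contradiction.

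Summing \eqref{eq:pairs} over $i$ gives
\[
\sum_{\chi\in H'}\deg U_\chi\geq|H|\,\frac{e(k-1)}2=\frac e2(|H'|-|H|).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:abelian}}\label{sub:abelianproof}
\begin{proposition}\label{prop:average}
We have $|H|\leq n$ and
\[
\mu\leq\sum_\chi\eta(\chi)-\frac d2+\frac{r(n-|H|)}{q-1}.
\]
\end{proposition}
\begin{proof}
Say that $\chi$ has type $i\in\Z/r\Z$ if it agrees with $\theta^{-i}$ on $C$. There are $n$ characters of each type. If $\chi$ has type $i$, then $(b_j|\chi)=0$ unless $j\equiv i\pmod r$, and in particular $j(\chi)\equiv i\pmod r$. So the characters of type $i$ form a union of cosets of $H$, and $|H|\leq n$. Let $J_i$ be the least value of $j(\chi)$ among them; it is attained at least $|H|$ times.

We choose $\alpha=\sum_jx_jb_j$ at random, as follows. For $j\equiv i\pmod r$ we take $x_j=0$ if $j<J_i$ and $x_j=1$ if $j=J_i$. The remaining coordinates are independent and Haar distributed in $\OO_K$.

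Let $\chi$ have type $i$. If $j(\chi)=J_i$, then \eqref{eq:coefficients} shows that $\sum_jx_j(b_j|\chi)$ has a single term of least valuation, so that $v(\alpha|\chi)=\eta(\chi)$. Otherwise $x=x_{j(\chi)}$ is one of the random coordinates. Once the others are fixed, we have $v(\alpha|\chi)=\eta(\chi)+v(x+z)$ for some $z\in\Kb$. If $x'\in\OO_K$ maximises $v(x'+z)$, then $v(x+z)\leq v(x-x')$, and the mean of $v(x-x')$ is $\sum_{k\geq1}q^{-k}=1/(q-1)$.

The second case occurs for at most $r(n-|H|)$ characters. So the mean of $v(\Theta(\alpha))$ is at most $\sum_\chi\eta(\chi)+r(n-|H|)/(q-1)$, and we conclude by Proposition \ref{prop:descent}.
\end{proof}

Combining Proposition \ref{prop:average} with Lemma \ref{lem:degrees}, and using $d-e=s-1$, we obtain
\[
\mu\leq\frac s2+\frac12(|H|-1)+\frac r{q-1}(n-|H|)\leq\frac s2+(n-1)\max\left\{\frac12,\frac r{q-1}\right\}.
\]
If $G$ is abelian, then $r\mid q-1$ and the maximum is at most $1$. This proves Theorem \ref{thm:abelian}.

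\subsection{Comparison with Theorem \ref{thm:DFL}}
\begin{corollary}\label{cor:comparison}
For every Galois extension $L/K$, the bound of Theorem \ref{thm:abelian} (if $G_0$ is abelian) or of Theorem \ref{thm:general} (if it is not) is at most
\[
f_L(e-r)+\tfrac12[L:\Q_p]\,v_p(e).
\]
\end{corollary}
\begin{proof}
The displayed quantity equals $f_L\bigl(r(n-1)+\frac12v_L(n)\bigr)$. Since $s\leq v_L(n)$ and $\kappa(n)\leq(n-1)/(q-1)$, the claim is clear if $G_0$ is abelian or if $q\geq3$. It remains to show that $\delta\leq v_L(n)$ when $p=2$ and $G_0$ is not abelian.

In this case $G_1$ is not cyclic, for otherwise the group $C$ of odd order would act trivially on it. So $L/F$ has a biquadratic subextension. Refine the tower of the fields $L^{G_i}$, $i\geq1$, to a tower of quadratic extensions $M/E$. The jump of each step is a lower jump of $L/F$. The jump $t_1$ of the first step is the least of these, and no quadratic subextension of $L/F$ has a smaller jump. If $t_1$ were even, then by Subsection \ref{sub:ram} all the quadratic subextensions would be generated by square roots of uniformisers, which is impossible in a biquadratic extension. So $t_1$ is odd, and therefore every step $M/E$ has an odd jump $t\leq2e_E-1$. Its different $\pp_M^{t+1}$ divides $2$, and thus the different of $L/F$ divides $n$.
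\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:DFL} in the arXiv version of \cite{DFL} uses that $\mathfrak M\OO_L$ is a fractional ideal of $L$, for a maximal order $\mathfrak M\supseteq\OO_K[G]$. This need not hold: for $\Q_2(\sqrt5)/\Q_2$ one has $\mathfrak M\OO_L=\frac12\Z_2[\sqrt5]$. Corollary \ref{cor:comparison} is independent of that argument.
\end{remark}

\section{Kummer extensions and the optimality of the bounds}\label{sec:kummer}
In this section $L/K$ is a totally ramified Kummer extension. Let $W\subseteq L^\times$ be the group of those $y$ on which $G$ acts through a $K$-valued character $\chi_y$, so that $W/K^\times$ is the character group of $G$. By \eqref{eq:trace},
\begin{equation}\label{eq:kummer}
(\alpha|\chi_y)=y^{-1}\Tr(\alpha y),\qquad\rho(\chi_y)=\lfloor\lambda+v(y)\rfloor-v(y).
\end{equation}
If $v(W)=\frac1k\Z$, Hermite's identity gives
\begin{equation}\label{eq:kummersum}
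\sum_\chi\rho(\chi)=\frac ek\left(\lfloor k\lambda\rfloor-\frac{k-1}2\right).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:optimal} (1)]
Let $K$ have residue field $\F_q$, contain the $n$-th roots of unity, and satisfy $e_K>n$. Choose $0<j<n$ with $rj\equiv1\pmod n$, and let $L=K(\varpi,y)$, where $\varpi^r=\pi_K$ and $y^n=1+\pi_K^j$. Put $z=\varpi^{(rj-1)/n}$. Then $(y-1)/z$ is a root of
\[
z^{-n}\bigl((1+zT)^n-1\bigr)-\varpi,
\]
which is an Eisenstein polynomial over $K(\varpi)$ because $v(z^n)<e_K$. So $L/K$ is totally ramified of degree $rn$. Taking the derivative we find $\delta=v_L(nz^{1-n})$, which is a multiple of $n$ and tends to infinity with $e_K$. In particular $r\lambda=d/n$ is an integer. By Proposition \ref{prop:resolvents} and \eqref{eq:kummersum} with $k=r$, we get $\mu\geq\frac d2-\frac{n(r-1)}2=\frac\delta2$.
\end{proof}

For the second part we take so many Kummer generators that no $\alpha$ can come close to minimising all the resolvents at once.

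\begin{proof}[Proof of Theorem \ref{thm:optimal} (2)]
Let $h>1$ be a power of $p$ and let $B$ be a positive integer. Let $K$ have residue field $\F_q$, contain the $h$-th roots of unity, and satisfy $e_K\geq hB$. Let $c_1,\dots,c_{f_K}\in\OO_K$ lift a basis of $\F_q$ over $\F_p$. We take for $L$ the field generated over $K$ by elements $\tau$ and $y_{ij}$ such that
\[
\tau^{hr}=\pi_K,\qquad y_{ij}^h=1+c_i^h\pi_K^j\qquad(1\leq i\leq f_K,\quad1\leq j<hB,\quad p\nmid j).
\]
Consider a product of powers of $\pi_K$ and of the $y_{ij}^h$, with exponents in $\{0,\dots,p-1\}$ that are not all zero. Either its valuation is prime to $p$, or it has the form $1+x$ with $v(x)<e_K$ prime to $p$. In both cases its $p$-th root generates a ramified extension of degree $p$. By Kummer theory $L/K$ is totally ramified, and $W$ is generated by $K^\times$, by $\tau$ and by the group $Y=\langle y_{ij}\rangle$. Hence $v(W)=\frac1{hr}\Z$.

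Let $z=\tau^r$ and $E=K(z)$. We have $(y_{ij}-1-c_iz^j)^h\equiv0\pmod p$, so
\[
y_{ij}\equiv1+c_iz^j\pmod{\pi_K^B\OO_L}.
\]
The ring $\OO_E/\pi_K^B\OO_E$ has characteristic $p$, so the elements $1+c_iz^j$ generate its group of principal units. Therefore $Y$ and $1+\pp_E$ have the same image in $(\OO_L/\pi_K^B\OO_L)^\times$.

Fix $\alpha\in\OO_L$ and put $\ell(x)=\Tr(\alpha x)$. Let $a$ run over the $hr$ integers with $0\leq\lambda+\frac a{hr}<1$. The images of the sets $\tau^aY$ partition $W/K^\times$ into parts of equal size. We have $\ell(\tau^a\OO_L)\subseteq\OO_K$, and by \eqref{eq:kummer}
\[
v(\alpha|\chi_y)-\rho(\chi_y)=v(\ell(y))\qquad(y\in\tau^aY).
\]
The function $y\mapsto\min\{B,v(\ell(y))\}$ on $\tau^aY$ is invariant under $Y\cap K^\times$ and under $Y\cap(1+\pi_K^B\OO_L)$. So its mean over the image of $\tau^aY$ in $W/K^\times$ equals its mean over $\tau^a(1+\pp_E)=\tau^a+\tau^{a+r}\OO_E$.

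Let $I_a=\ell(\tau^a\OO_E)$, an ideal of $\OO_K$, and define $I_{a+r}$ in the same way. If $I_{a+r}=\OO_K$, then $\ell$ is equidistributed in $\OO_K$ on $\tau^a+\tau^{a+r}\OO_E$, and the mean is
\[
\beta:=q^{-1}+\dots+q^{-B}.
\]
If $I_a\neq\OO_K$, the mean is at least $1>\beta$. Since $I_a\supseteq I_{a+r}$, at most one $a$ in each class modulo $r$ falls under neither case. It follows that $v(\Theta(\alpha))\geq\sum_\chi\rho(\chi)+e(1-1/h)\beta$ for every $\alpha\in\OO_L$, that is,
\begin{equation}\label{eq:excess}
\mu\geq\sum_\chi\rho(\chi)-\frac d2+e\Bigl(1-\frac1h\Bigr)\beta.
\end{equation}
By \eqref{eq:kummersum} with $k=hr$, and since $n/h$ is an integer,
\[
\sum_\chi\rho(\chi)-\frac d2\geq\Bigl(d-\frac nh+1\Bigr)-\frac e2+\frac n{2h}-\frac d2>\frac s2-\frac n{2h}.
\]
Hence $\mu>\frac s2+n\bigl(r\beta(1-\frac1h)-\frac1{2h}\bigr)$. The coefficient of $n$ tends to $r/(q-1)$ as $h$ and $B$ tend to infinity.
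\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:disc}]
We have $f_K\kappa(n)\leq\sum_{i\geq1}\lfloor n/p^i\rfloor=v_p(n!)$, whence $f_Lr\kappa(n)\leq fr\,v_p(n!)\leq v_p([L:K]!)$. So the first claim follows from Theorem \ref{thm:general}.

Next, $m(L/K)^2$ divides $\Delta$ if and only if $\mu\leq d/2$. For $n\leq q$ this follows from Theorem \ref{thm:general}. So it does for $q\geq5$ and $r>1$, since then $r\kappa(n)\leq rn/4\leq n(r-1)/2$. If $q\geq3$ and $G_0$ is abelian, Theorem \ref{thm:abelian} gives $\mu\leq\frac12(s+r(n-1))\leq d/2$. Finally, Theorem \ref{thm:optimal} (2) with $q=2$, $r=1$ and $\varepsilon=\frac12$ gives an extension with $\mu>(s+n)/2>d/2$.
\end{proof}

\section{Extensions with elementary abelian wild inertia}\label{sec:elementary}
\subsection{Characters of order $p$}
We again assume that $G_0$ is abelian and keep the notation of Section \ref{sec:abelian}. As in \cite[\S6]{DFL}, we work with the powers of $\sigma-1$.

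\begin{lemma}\label{lem:orderp}
Let $M/K_0$ be a subextension of degree $p$ of $L/K_0$ whose jump $t$ is prime to $p$, and let $\chi\neq1$ be a character of $\Gal(M/K_0)$. Then $\chi\in H$, and in $A$ we have
\[
\chi=\sum_{i=0}^{p-2}z_i\otimes c_i\qquad\text{with}\qquad z_i\in M,\quad v(z_i)=-\frac{it}p,\quad v(c_i)=\frac{ie_K}{p-1}.
\]
\end{lemma}
\begin{proof}
Let $\sigma$ generate $\Gal(M/K_0)$, put $\zeta=\chi(\sigma)$, and write
\[
Q(T)=\frac{T^p-1}{T-\zeta}=\sum_{i=0}^{p-2}a_i(T-1)^{p-1-i}.
\]
Since $(\zeta^k-1)/(\zeta-1)\equiv k$ modulo the maximal ideal, the polynomial $(\zeta-1)^{1-p}Q(1+(\zeta-1)Z)$ reduces to $(Z^p-Z)/(Z-1)=Z+\dots+Z^{p-1}$. Hence $v(a_i)=iv(\zeta-1)=ie_K/(p-1)$.

Choose $x\in M$ with $v_M(x)=-(p-1)t$ and put $z_i=(\sigma-1)^{p-1-i}x$. By Subsection \ref{sub:ram} we have $v_M(z_i)=-it$. Letting $\sigma$ act on the first factor, the element $y=\sum_iz_i\otimes a_i=Q(\sigma)(x\otimes1)$ satisfies $\sigma y=\zeta y$, which means that $y=y(1)\chi$. As $t<pe_K/(p-1)$, the number $v(z_i)+v(a_i)$ is positive for $i>0$, and it is zero for $i=0$. So $y(1)$ is a unit, and we may take $c_i=a_i/y(1)$. It also follows that $w(\chi)=0$ and that $u_\chi$ is constant. Its value at $X=1$ is $1$, so $\chi\in H$.
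\end{proof}

\subsection{Proof of Theorem \ref{thm:elementary}}
For $0\leq j<r$ let $\psi_j$ be the character $\varpi^{-j}\otimes\varpi^j$. Every character of $G_0$ is uniquely of the form $\chi\psi_j$ with $\chi^p=1$, and
\[
(\alpha|\chi\psi_j)=\varpi^j(\varpi^{-j}\alpha|\chi).
\]
Note that $x_j=\lambda-j/r$. By \eqref{eq:trace} we have $\rho(\psi_j)=\lfloor x_j\rfloor+j/r$. We claim that, for each $M$,
\begin{equation}\label{eq:rhoM}
\sum_{\chi}\Bigl(\rho(\chi\psi_j)-\frac jr\Bigr)=R(t_M,x_j),
\end{equation}
where this sum runs over the $p-1$ non-trivial characters of $\Gal(M/K_0)$.

Write $t=t_M$. If $p\mid t$, then $M/K_0$ is a Kummer extension generated by a $p$-th root of a uniformiser. As in \eqref{eq:kummer}, the summands are $\lfloor x_j+i/p\rfloor-i/p$ for $1\leq i\leq p-1$, and \eqref{eq:rhoM} follows from Hermite's identity.

If $p\nmid t$, Lemma \ref{lem:orderp} gives $(\alpha'|\chi)=\sum_ic_i\Tr(\alpha'z_i)$ for $\alpha'\in L$. The elements $\pi_K^{-\lfloor x_j-it/p\rfloor}z_i$ have distinct valuations in $[-x_j,1-x_j)$. So they are part of an $\OO_{K_0}$-basis of the dual of $\varpi^{-j}\OO_L$. As $\alpha'$ runs over $\varpi^{-j}\OO_L$, the vector $(\Tr(\alpha'z_i))_i$ therefore runs over the whole of $\prod_i\pi_K^{\lfloor x_j-it/p\rfloor}\OO_{K_0}$. This gives
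\[
\rho(\chi\psi_j)-\frac jr=\min_{0\leq i\leq p-2}\left(\frac{ie_K}{p-1}+\left\lfloor x_j-\frac{it}p\right\rfloor\right)=\frac{R(t,x_j)}{p-1},
\]
and \eqref{eq:rhoM} is proved. Summed over all the characters of $G_0$, the terms $j/r$ contribute $n(r-1)/2=(d-\delta)/2$. Hence
\begin{equation}\label{eq:final}
\sum_\chi\rho(\chi)-\frac d2=\sum_{j=0}^{r-1}\Bigl(\lfloor x_j\rfloor+\sum_MR(t_M,x_j)\Bigr)-\frac\delta2.
\end{equation}
By Proposition \ref{prop:resolvents}, this is a lower bound for $\mu$, and it equals $\mu$ if $n\leq q$.

Suppose finally that $t_M<p\lfloor\frac{e_K}{p-1}\rfloor$ for all $M$. Then $p\nmid t_M$, and $\lfloor x-it_M/p\rfloor\geq\lfloor x\rfloor-\frac{ie_K}{p-1}$, so that $R(t_M,x)=(p-1)\lfloor x\rfloor$. Thus \eqref{eq:final} equals $n\sum_j\lfloor x_j\rfloor-\delta/2$. By Lemma \ref{lem:orderp} and Proposition \ref{prop:average}, the group $H$ consists of the $n$ characters with $\chi^p=1$, and
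\[
\mu\leq n\sum_{j=0}^{r-1}\eta(\psi_j)-\frac d2.
\]
We have $w(\psi_j)=0$ and $u_{\psi_j}=X^{-jn}$, so $\deg U_{\psi_j}=e(x_j-\lfloor x_j\rfloor)$. By \eqref{eq:eta} we get $\eta(\psi_j)=\lfloor x_j\rfloor+j/r$. The upper and lower bounds for $\mu$ therefore agree, and the proof of Theorem \ref{thm:elementary} is complete.

\subsection{Remarks on the hypotheses}\label{sub:remarks}
\begin{remark}
Let $L/K$ be ramified of degree $p$ with jump $t$, so that $x_0=\lambda=(p-1)(t+1)/p$. If $p\mid t$, our formula gives $\mu=(d-p+1)/2=pe_K/2$. Otherwise let $a$ be the remainder of $t$ modulo $p$, and put $\nu_i=\lfloor(a+it)/p\rfloor$. Then $\lfloor\lambda-it/p\rfloor=\nu_{p-1}-\nu_i$ and $p\nu_{p-1}-d/2=\sum_{i=0}^{p-1}\nu_i$, so that
\[
\mu=\sum_{i=0}^{p-1}\nu_i+\min_{0\leq i\leq p-2}\bigl(ie_K-(p-1)\nu_i\bigr).
\]
Allowing $i=p-1$ does not change the minimum, as $\nu_{p-1}\leq e_K$. These are the values found in \cite[Theorem 1.6]{DFL}.
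\end{remark}

\begin{remark}
For $h=p$, the extensions constructed in the proof of Theorem \ref{thm:optimal} (2) are abelian and $G_1$ has exponent $p$. By \eqref{eq:excess}, their invariant $\mu$ is strictly larger than \eqref{eq:final}. So for no $q$ can the last assumption of Theorem \ref{thm:elementary} be omitted.
\end{remark}

\begin{remark}
Let $K$ contain the $p^2$-th roots of unity and satisfy $q\geq p^2$. Put $u=1+\pi_K$ and
\[
L_1=K\bigl(u^{1/p^2}\bigr),\qquad L_2=K\bigl((\pi_K^pu)^{1/p^2}\bigr).
\]
Both fields contain $M=K(u^{1/p})$, which has uniformiser $\pi_M=u^{1/p}-1$. They are generated over $M$ by $p$-th roots of $1+\pi_M$ and of $(1+\pi_M)\pi_K/\pi_M^p$ respectively. As $\pi_K/\pi_M^p\equiv1\pmod{\pp_M^2}$, both radicands are of the form $1+\pi$ with $\pi$ a uniformiser of $M$. Hence $L_1/K$ and $L_2/K$ are totally ramified and cyclic of degree $p^2$, with the same ramification jumps and with $\lambda=2e_K$. We apply Proposition \ref{prop:resolvents} and \eqref{eq:kummersum}, with $k=1$ for $L_1$ and $k=p$ for $L_2$, and find
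\[
v_p(m(L_1/K))=f_Kp^2e_K,\qquad v_p(m(L_2/K))=f_K\Bigl(p^2e_K-\frac{p(p-1)}2\Bigr).
\]
So in exponent $p^2$ there is no formula for $m(L/K)$ in terms of $K$, $G$ and the ramification jumps alone.
\end{remark}

\end{document}
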